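\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EASPT}{\texttt{EASPT}}
\newcommand{\VASPT}{\texttt{VASPT}}
\newcommand{\EVASPT}{\texttt{E/VASPT}}
\DeclareMathOperator{\lca}{lca}

\title{Vertex- and Edge-Fault-Tolerant Approximate\\ Shortest-Path Trees of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broadcast network should use few links, and it should still offer short routes from its source when a node or a link is down. Bil\`o, Gual\`a, Leucci, and Proietti showed that every undirected $n$-vertex graph with non-negative weights has a subgraph with $O(\frac{n\log n}{\eps^2})$ edges that preserves the distances from the source within a factor $1+\eps$ after any single failure. They asked whether the logarithmic factor can be removed. We determine the optimal size of such a \emph{fault-tolerant approximate shortest-path tree}: for all $n\ge3$ and $0<\eps\le1$, and for both vertex and edge failures, it is
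\[
\Theta\Big(\min\Big\{n^2,\ \frac n\eps\log\frac2\eps\Big\}\Big)
\]
in the worst case. The construction is deterministic and takes polynomial time. For a vertex failure, the best previous bound was $O(n\log n)$ even for stretch $3$. For directed graphs with weights in $[1,W]$, the same method gives size $O(\frac n\eps\log(nW))$. This removes the extra polylogarithmic factors from the bound of Baswana, Choudhary, Hussain, and Roditty, and it is optimal whenever $\eps^{-1}\ln(nW)\le n^{1/3}$.
\end{abstract}

\section{Introduction}

A \emph{shortest-path tree} (SPT) delivers a message from a source to all the nodes of a network along the best routes, and it does so with the fewest links. It has no redundancy, however: one faulty component cuts off a whole subtree. It is therefore natural to ask how many spare links are needed to keep good routes available, whichever component fails.

Let $G$ be an $n$-vertex graph with non-negative edge weights and a source $s$. A spanning subgraph $H$ is a \emph{vertex-fault-tolerant $\alpha$-approximate SPT} ($\alpha$-\VASPT) if
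\[
d_{H-u}(s,t)\le\alpha\, d_{G-u}(s,t)\qquad\text{for all vertices } u\ne s \text{ and } t\neq u .
\]
It is an $\alpha$-\EASPT{} if the same holds when $u$ ranges over the edges. We call $\alpha$ the \emph{stretch} of $H$ and $|E(H)|$ its \emph{size}. Stretch $1$ can require size $\Omega(n^2)$ \cite{DTCR08,BGLP18}. In this paper we find, up to a constant factor, the size required by every stretch $1+\eps$.

\subsection{Related work}

For undirected weighted graphs, the swap edges of Nardelli, Proietti, and Widmayer \cite{NPW03} yield a $3$-\EASPT{} with at most $2n$ edges. Vertex failures are harder, since they can break the SPT into many pieces. For them, Baswana and Khanna \cite{BK13} obtained a $3$-\VASPT{} of size $O(n\log n)$. They also obtained stretch $1+\eps$ with size $O(\frac n{\eps^3}+n\log n)$ in unweighted graphs.

The work closest to ours is that of Bil\`o, Gual\`a, Leucci, and Proietti \cite{BGLP18}, whose terminology we adopt. They built a $(1+\eps)$-\EVASPT{} of size $O(\frac{n\log n}{\eps^2})$ for arbitrary non-negative weights, and left the removal of the factor $\log n$ as an open problem. In their construction this factor has two independent causes. One is a harmonic sum, used to control the error accumulated along a path. The other, specific to vertex failures, is a recursive path decomposition of the SPT.

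The same authors \cite{BGLP16} later gave a distance \emph{oracle} for one edge failure with stretch $1+\eps$ and size $O(\frac n\eps\log\frac1\eps)$. It stores the lengths of certain replacement paths and not their edges, so it does not provide a sparse subgraph.

For directed graphs with weights in $[1,W]$, Baswana, Choudhary, Hussain, and Roditty \cite{BCHR20} built a $(1+\eps)$-\EVASPT{} of size $\widetilde O(\frac n\eps\log W)$, where $\widetilde O$ hides polylogarithmic factors in $n$. They proved a lower bound of $\Omega(\frac n\eps\log W)$, and they gave an oracle of size $O(\frac n\eps\log(nW))$.

\subsection{Our results}

Our main result is that every undirected graph with non-negative weights has a subgraph of size $O(\frac n\eps\log\frac2\eps)$ that is both a $(1+\eps)$-\VASPT{} and a $(1+\eps)$-\EASPT{} (Theorem~\ref{thm:main}). We prove a matching lower bound for each kind of failure, valid until the size reaches $n^2$ (Theorem~\ref{thm:lb}). This settles the dependence on both $n$ and $\eps$, and answers the question of \cite{BGLP18}. It also improves the bound of \cite{BK13} for unweighted graphs. For directed graphs we obtain size $O(\frac n\eps\log(nW))$ (Theorem~\ref{thm:dir}), which is optimal for every $W$ and $\eps$ with $\eps^{-1}\ln(nW)\le n^{1/3}$ (Theorem~\ref{thm:dirlb}).

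The construction has three steps.
\begin{enumerate}
\item We consider a digraph that grows by insertions of arcs leaving the source. We show how to maintain an approximate SPT in which a vertex changes its entering arc $O(1)$ times, on average, for each factor $1+\eps$ by which its distance drops. This takes the place of the harmonic sum.
\item We encode all the vertex failures of $G$ in a \emph{single} growing digraph on $n$ vertices. This takes the place of the path decomposition, and it already suffices for directed graphs.
\item In undirected graphs, we show that the changes at a vertex can be ignored until its distance is about to come within a factor $O(1/\eps)$ of its final value. The damage is repaired with fewer than $n$ further edges.
\end{enumerate}

Some ideas come from earlier work. The oracle of \cite{BGLP16} represents a replacement path as a path to an ancestor of the target followed by a tree path, and it restricts attention to distances within a factor $O(1/\eps)$ of the original one. Steps 2 and 3 use both ideas. Detours are ranked by the point where they leave the tree in \cite{Ber10,BCHR20}, and the repair edges of step 3 generalize the swap edges of \cite{NPW03}. The random discounts of step 1 are similar in spirit to the random shifts of Miller, Peng, and Xu \cite{MPX13}, although ours are heavy-tailed and depend on the target vertex.

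\subsection{Other related results}

\paragraph{Exact structures.} In unweighted graphs, the worst-case size for stretch $1$ is $\Theta(n^{3/2})$ \cite{PP13}.

\paragraph{Multiple failures and oracles.} A structure of size $O(fn)$ and stretch $2f+1$ for $f$ edge failures is given in \cite{BGLP16m}. Harada et al.\ \cite{HKIM24} construct single-source $(1+\eps)$-approximate oracles for a vertex failure in nearly linear time. Das and Gupta \cite{DG26} give such an oracle for two edge failures.

\paragraph{Source insertions.} G\'orkiewicz and Karczmarz \cite{GK25}, building on \cite{KMP22}, maintain approximate distances in a digraph under insertions of arcs leaving the source. Their goal is a small update time, and their error compounds over logarithmically many levels. We count only the changes to the tree, and avoid this compounding.

\subsection{Paper organization}

Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:stable} and~\ref{sec:encode} carry out the first two steps. Section~\ref{sec:main} carries out the third and proves the main theorem. Section~\ref{sec:dir} treats directed graphs, Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:concl} lists some remaining questions.

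\section{Notation}\label{sec:notation}

Throughout, $n\ge3$, $0<\eps\le1$, and every vertex of $G$ is reachable from $s$. We write $V=V(G)$, $w(\cdot)$ for the weight of an edge or a walk, and $\circ$ for concatenation. We abbreviate $d(v)=d_G(s,v)$, $d^{-u}(v)=d_{G-u}(s,v)$, and $d_H^{-u}(v)=d_{H-u}(s,v)$. The distance to an unreachable vertex is $\infty$.

We fix an SPT $T$ of $G$ rooted at $s$. Every vertex counts as its own ancestor and descendant. We let $T_v$ be the set of descendants of $v$, $T[x,y]$ the tree path from $x$ to $y$, $h(v)$ the number of edges of $T[s,v]$, and $\lca(x,y)$ the lowest common ancestor of $x$ and $y$. If $x$ is an ancestor of $y$, then $w(T[x,y])=d(y)-d(x)$.

For the upper bounds we make two standard simplifications.

\paragraph{Weights are positive.} Let $\mu$ be the least positive weight, or $1$ if there is none. Raise all zero weights to $\eps\mu/(4n)$ and build a structure of stretch $1+\eps/2$. If a post-failure distance was originally $x$, the structure contains a surviving path of original weight at most $(1+\eps/2)x+\eps\mu/2$. If $x>0$, then $x\ge\mu$ and this is at most $(1+\eps)x$. If $x=0$, the path weighs less than $\mu$, and hence $0$.

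\paragraph{Only vertices fail.} Split each edge of $T$ into two halves with a new vertex. The resulting graph has fewer than $2n$ vertices, and the subdivided tree is an SPT of it. Take an $\alpha$-\VASPT{} of this graph that contains the subdivided tree, and undo the subdivision. We obtain an $\alpha$-\VASPT{} of $G$ that contains $T$. It is also an $\alpha$-\EASPT: the failure of a tree edge corresponds to that of its midpoint, and any other edge failure leaves $T$ intact.

\medskip
It is thus enough to build a \VASPT{} containing a prescribed SPT $T$ in a positively weighted graph.

\section{Approximate SPTs with few changes}\label{sec:stable}

A \emph{source-insertion sequence} is a sequence of digraphs $A_0\subseteq A_1\subseteq\dots\subseteq A_N$ on the vertex set $V$, with positive arc lengths $\ell$ and possibly with parallel arcs, such that:
\begin{itemize}
\item no arc enters $s$, and no arc of $A_0$ leaves $s$;
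\item every arc that is not in $A_0$ leaves $s$.
\end{itemize}
Let $\delta_i(v)$ be the distance from $s$ to $v$ in $A_i$. It is non-increasing in $i$, and $\delta_0(v)=\infty$ for $v\ne s$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:stable}
Let $0<\eta\le1$, and for every $v\ne s$ let $\tau(v)$ be an index with $\delta_{\tau(v)}(v)<\infty$. In deterministic polynomial time one can compute out-trees $S_i\subseteq A_i$ rooted at $s$, for $0\le i\le N$, such that:
\begin{enumerate}
\item[(i)] $S_i$ spans the vertices reachable in $A_i$, and $d_{S_i}(s,v)\le(1+\eta)\delta_i(v)$ for each of them;
\item[(ii)] the number of pairs $(v,i)$ with $\tau(v)<i\le N$ for which $S_{i-1}$ and $S_i$ enter $v$ by different arcs is at most
\[
n+\frac{12}{\eta}\sum_{v\ne s}\ln\frac{\delta_{\tau(v)}(v)}{\delta_N(v)} .
\]
\end{enumerate}
\end{lemma}

At each step, every vertex is offered the last arc of a current shortest path, and it keeps the cheapest offer seen so far. The price is the distance plus a surcharge. The surcharge is discounted in proportion to the latest drop in the distance, with a random multiplier that is common to all vertices. Along a shortest path, distances increase while drops do not, so surcharges do not decrease. This prevents errors from accumulating. The heavy tail of the multiplier ensures that a vertex usually holds an offer that is hard to beat.

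Formally, let $U_1,\dots,U_N$ be independent and uniform in $\{0,\frac1N,\dots,\frac{N-1}N\}$. For every $p\ge0$ we have
\begin{equation}\label{eq:U}
\Pr[U_i>p]\le\max\{0,1-p\}\le e^{-p}
\qquad\text{and}\qquad
\Pr[U_i\le p]\le p+\tfrac1N .
\end{equation}
For $v\ne s$ with $\delta_i(v)<\infty$, define the \emph{drop}, the \emph{discount}, and the \emph{price} by
\[
\Delta_i(v)=\delta_{i-1}(v)-\delta_i(v),\qquad
\beta_i(v)=\frac{4\Delta_i(v)}{U_i},\qquad
\lambda_i(v)=\delta_i(v)+\max\{0,\ \eta\delta_i(v)-\beta_i(v)\}.
\]
Here $\beta_i(v)=\infty$ whenever $U_i=0$ or $\Delta_i(v)=\infty$. Set $\lambda_i(s)=0$, and $\lambda_i(v)=\infty$ if $\delta_i(v)=\infty$. Let $L_i(v)=\min_{j\le i}\lambda_j(v)$.

Fix an exact SPT of each $A_j$, and let $a_j(v)$ be its arc entering $v$. For each $v\ne s$ reachable in $A_i$, we put in $S_i$ the arc $a_j(v)$, where $j\le i$ is the first index with $\lambda_j(v)=L_i(v)$.

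\subsection{Stretch of the trees}

\begin{lemma}\label{lem:treestretch}
Property (i) holds for every outcome of $U_1,\dots,U_N$.
\end{lemma}
\begin{proof}
Let $a=a_j(v)$ have tail $x$. We claim that $\lambda_j(v)\ge\lambda_j(x)+\ell(a)$. We have $\delta_j(v)=\delta_j(x)+\ell(a)$, which proves the claim if $x=s$. If $x\neq s$, then $a$ belongs to $A_{j-1}$, so $\delta_{j-1}(v)\le\delta_{j-1}(x)+\ell(a)$. Hence $\Delta_j(v)\le\Delta_j(x)$ and $\beta_j(v)\le\beta_j(x)$. Since $\delta_j(v)\ge\delta_j(x)$, we get $\lambda_j(v)-\delta_j(v)\ge\lambda_j(x)-\delta_j(x)$, and the claim follows.

If $j$ is the index selected for $v$ in $S_i$, then
\[
L_i(v)=\lambda_j(v)\ge\lambda_j(x)+\ell(a)\ge L_i(x)+\ell(a).
\]
Lengths are positive, so following the arcs of $S_i$ backwards from $v$ never closes a cycle and leads to $s$. The resulting path has length at most $L_i(v)\le\lambda_i(v)\le(1+\eta)\delta_i(v)$.
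\end{proof}

\subsection{Number of changes}

Call $i$ a \emph{record} of $v$ if $\lambda_i(v)<L_{i-1}(v)$. The arc entering $v$ can change only at a record. In the next two lemmas we fix $v\ne s$ and omit it from the notation. When $\delta_k<\infty$, define the \emph{margin}
\[
g_k=(1+\eta)\delta_k-L_k\ge0 .
\]

\begin{lemma}\label{lem:margin}
If $\delta_k<\infty$, then $g_k>0$ with probability $1$, and $\mathbb E[1/g_k]\le 2/(\eta\delta_k)$.
\end{lemma}
\begin{proof}
Let $M=\eta\delta_k$. We first show that
\begin{equation}\label{eq:tail}
\Pr[g_k<\gamma]\le(\gamma/M)^2\qquad\text{for }0<\gamma\le M .
\end{equation}
For $0\le j\le k$ let $c_j=\gamma+2(\delta_j-\delta_k)$. This sequence is non-increasing, with $c_0=\infty$ and $c_k=\gamma$. Let $m\ge1$ be the least index with $c_m\le M$.

Suppose that $g_k<\gamma$, and let $m\le j\le k$. Then $\lambda_j\ge L_k>(1+\eta)\delta_k-\gamma$, and so
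\[
\min\{\eta\delta_j,\beta_j\}=(1+\eta)\delta_j-\lambda_j<\gamma+(1+\eta)(\delta_j-\delta_k)\le c_j .
\]
As $\eta\delta_j\ge M\ge c_j$, we must have $\beta_j<c_j$.

If $\delta_{m-1}=\infty$, then $\beta_m=\infty$, so the event $g_k<\gamma$ is impossible. Otherwise $2\Delta_j=c_{j-1}-c_j$ for $m\le j\le k$, and $\beta_j<c_j$ implies
\[
U_j>\frac{4\Delta_j}{c_j}=2\Big(\frac{c_{j-1}}{c_j}-1\Big)\ge2\ln\frac{c_{j-1}}{c_j}.
\]
The values $c_j$ are not random. By independence and \eqref{eq:U},
\[
\Pr[g_k<\gamma]\le\prod_{j=m}^k\Big(\frac{c_j}{c_{j-1}}\Big)^2=\Big(\frac{\gamma}{c_{m-1}}\Big)^2\le\Big(\frac\gamma M\Big)^2 .
\]
This proves \eqref{eq:tail}. It follows that $\Pr[g_k=0]=0$ and
\[
\mathbb E[1/g_k]=\int_0^\infty\Pr[g_k<1/y]\,dy\le\frac1M+\int_{1/M}^\infty\frac{dy}{(My)^2}=\frac2M .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:record}
If $\delta_{i-1}<\infty$, then $i$ is a record with probability at most $\frac1N+\frac{12}\eta\ln\frac{\delta_{i-1}}{\delta_i}$.
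\end{lemma}
\begin{proof}
If $i$ is a record and $U_i>0$, then
\[
(1+\eta)\delta_i-\frac{4\Delta_i}{U_i}\le\lambda_i<L_{i-1}=(1+\eta)\delta_{i-1}-g_{i-1},
\]
which gives $g_{i-1}<2\Delta_i+4\Delta_i/U_i\le6\Delta_i/U_i$. So a record implies $U_i\le6\Delta_i/g_{i-1}$, and this is trivially true also when $U_i=0$. The margin $g_{i-1}$ is independent of $U_i$. By \eqref{eq:U} and Lemma~\ref{lem:margin}, the probability of a record is at most
\[
\frac1N+6\Delta_i\,\mathbb E[1/g_{i-1}]
\le\frac1N+\frac{12}{\eta}\Big(1-\frac{\delta_i}{\delta_{i-1}}\Big)
\le\frac1N+\frac{12}\eta\ln\frac{\delta_{i-1}}{\delta_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $X$ count the pairs $(v,i)$ such that $i>\tau(v)$ is a record of $v$. When Lemma~\ref{lem:record} is summed over $i$, the logarithms telescope. Hence $\mathbb E[X]$ is at most the bound in (ii).

We find an outcome with $X\le\mathbb E[X]$ by the method of conditional expectations. Each price $\lambda_j(v)$ depends on $U_j$ only, which takes $N$ values. Thus, after any of the variables have been fixed, the probability that $i$ is a record of $v$ equals
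\[
\sum_{p}\Pr[\lambda_i(v)=p]\prod_{j<i}\Pr[\lambda_j(v)>p],
\]
where $p$ ranges over at most $N$ prices. This can be evaluated in polynomial time. We can therefore fix $U_1,\dots,U_N$ in turn without increasing the conditional expectation of $X$. The outcome satisfies (ii), and it satisfies (i) by Lemma~\ref{lem:treestretch}.
\end{proof}

\section{From vertex failures to source insertions}\label{sec:encode}

In this section $G$ may be directed or undirected; an undirected edge is considered in both orientations. We define a source-insertion sequence with $N=n$, in which $A_i$ handles the failures of all the vertices $u$ with $h(u)=i$. Each edge $(y,z)$ of $G$ with $z\ne s$ generates the following arcs, and is called their \emph{base edge}:
\begin{itemize}
\item an \emph{entry arc} from $s$ to $z$ of length $d(y)+w(y,z)$, which belongs to $A_i$ if and only if $i>h(\lca(y,z))$;
\item for every ancestor $x$ of $y$ that is not an ancestor of $z$, a \emph{cross arc} from $x$ to $z$ of length $d(y)-d(x)+w(y,z)$, which belongs to every $A_i$.
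\end{itemize}
No cross arc leaves $s$, so this is a source-insertion sequence. An arc with tail $x$ and base edge $(y,z)$ \emph{expands} to the walk $T[x,y]\circ(y,z)$ of $G$, which has the same length. Hence $\delta_i(v)\ge d(v)$. The entry arc generated by the tree edge into $v$ shows that $\delta_i(v)=d(v)$ for $i\ge h(v)$. In particular, $\delta_N(v)=d(v)$.

For the next two lemmas, fix a failed vertex $u\ne s$, and let $i=h(u)$ and $D=T_u\setminus\{u\}$. Only the vertices of $D$ need new paths. We first show that $A_i$ captures these paths, up to a final descent in $T$.

\begin{lemma}\label{lem:complete}
Every $t\in D$ with $d^{-u}(t)<\infty$ has an ancestor $z\in D$ such that
\[
\delta_i(z)+d(t)-d(z)\le d^{-u}(t).
\]
\end{lemma}
\begin{proof}
We consider the vertices in increasing order of $d^{-u}$ and use induction. Let $(y,t)$ be the last edge of a shortest path from $s$ to $t$ in $G-u$, so that $d^{-u}(t)=d^{-u}(y)+w(y,t)$.

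If $y\notin D$, then $y\notin T_u$ and $\lca(y,t)$ is a proper ancestor of $u$. The entry arc of $(y,t)$ is then in $A_i$. So $\delta_i(t)\le d(y)+w(y,t)\le d^{-u}(t)$, and we take $z=t$.

If $y\in D$, then by induction $y$ has an ancestor $x\in D$ with
\[
\delta_i(x)+d(y)-d(x)+w(y,t)\le d^{-u}(t).
\]
If $x$ is an ancestor of $t$, we take $z=x$ and use $d(t)\le d(y)+w(y,t)$. Otherwise, $(y,t)$ generates a cross arc from $x$ to $t$. Then $\delta_i(t)$ is at most the left-hand side above, and we take $z=t$.
\end{proof}

Conversely, the expansion of a path of $A_i$ may contain $u$, but the prefix containing $u$ can always be replaced with a tree path. Let $S_0,\dots,S_N$ satisfy property (i) of Lemma~\ref{lem:stable}. For $v\ne s$ with $\delta_j(v)<\infty$, let $e_j(v)$ be the base edge of the arc of $S_j$ that enters $v$.

\begin{lemma}\label{lem:walk}
For every $t\in D$ with $d^{-u}(t)<\infty$, the graph $G-u$ contains a walk
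\[
P=T[s,y_1]\circ(y_1,z_1)\circ T[z_1,y_2]\circ(y_2,z_2)\circ\dots\circ(y_r,z_r)\circ T[z_r,t]
\]
with $w(P)\le(1+\eta)d^{-u}(t)$, such that:
\begin{enumerate}
\item[(a)] $y_1\notin T_u$ and $z_1,\dots,z_r\in D$;
\item[(b)] $(y_j,z_j)=e_i(z_j)$ for $1\le j\le r$;
\item[(c)] for $2\le j\le r$, the walk $T[z_{j-1},y_j]\circ(y_j,z_j)$ is the expansion of a cross arc; in particular, $y_j\in T_{z_{j-1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $z$ from Lemma~\ref{lem:complete}, and let $Q$ be the path from $s$ to $z$ in $S_i$. Let $x$ be the last vertex of $Q$ outside $D$, and let $z_1,\dots,z_r=z$ be the vertices that follow it. Define $y_j$ by (b). The arcs of $Q$ after $z_1$ do not leave $s$, so they are cross arcs, and (c) holds.

Consider the arc from $x$ to $z_1$. If it is an entry arc, then $h(\lca(y_1,z_1))<h(u)$. Since $z_1\in T_u$, this gives $y_1\notin T_u$. If it is a cross arc, then $x$ is not an ancestor of $z_1$, and hence not an ancestor of $u$. Since also $x\notin D$, the sets $T_x$ and $T_u$ are disjoint. As $y_1\in T_x$, we again get $y_1\notin T_u$. This proves (a).

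The path $T[s,y_1]$ therefore avoids $u$. Every other tree path in $P$ descends from a vertex of $D$, so it avoids $u$ as well. Finally, the prefix of $Q$ ending at $z_1$ expands to a walk from $s$ with last edge $(y_1,z_1)$, and so has length at least $d(y_1)+w(y_1,z_1)$. Thus
\[
w(P)\le\ell(Q)+d(t)-d(z)\le(1+\eta)\delta_i(z)+d(t)-d(z)\le(1+\eta)d^{-u}(t).\qedhere
\]
\end{proof}

\section{A $(1+\eps)$-\EVASPT{} structure of optimal size}\label{sec:main}

Let $G$ be undirected. By Lemma~\ref{lem:walk}, adding all the edges $e_i(v)$ to $T$ would give a \VASPT. There may be too many of them, because $\delta_i(v)$ can start arbitrarily far above $d(v)$. Algorithm~\ref{alg:main} therefore finds the first index $\tau(v)$ at which this distance is $O(d(v)/\eps)$, and keeps $e_i(v)$ only for $i\ge\tau(v)-1$.

When $u$ fails, a discarded edge is bypassed by climbing to the child of $u$ above it and descending again. A walk may visit the subtrees of many children, so each bypass must be charged to its own portion of the walk. This is the reason for starting at $\tau(v)-1$ and not at $\tau(v)$: it will force the walk to travel a long way between entering a subtree and completing a discarded edge.

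\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{An undirected positively weighted graph $G$, an SPT $T$ rooted at $s$, $0<\eps\le1$}
\Output{A $(1+\eps)$-\VASPT{} of $G$ containing $T$}
\BlankLine
$\eta\gets\eps/3$; \ $K\gets1+4/\eta$\;
Build the digraphs $A_0,\dots,A_N$ of Section~\ref{sec:encode}\;
$\tau(v)\gets\min\{i:\delta_i(v)\le K\,d(v)\}$ for every $v\ne s$\;
Compute $S_0,\dots,S_N$ by Lemma~\ref{lem:stable}\;
$H_0\gets T+\{e_i(v): v\ne s,\ \tau(v)-1\le i\le N,\ \delta_i(v)<\infty\}$; \ $H\gets H_0$\;
\For{$u\in V\setminus\{s\}$}{
Compute an SPT of the digraph $R_u$ (defined in the text) rooted at $s$\;
Add to $H$ the base edge of every bypass arc of this SPT\;
}
\Return $H$
\caption{Construction of a $(1+\eps)$-\VASPT}\label{alg:main}
\end{algorithm}

The digraph $R_u$ contains both orientations of the edges of $H_0-u$. In addition, for every child $c$ of $u$ and every edge $(y,z)$ of $G-u$ with $y\notin T_c$ and $z\in T_c$, it contains a \emph{bypass arc} from $y$ to $c$ with base edge $(y,z)$. This arc stands for the walk $(y,z)\circ T[z,c]$ of $G-u$, and its length is $w(y,z)+d(z)-d(c)$.

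\begin{theorem}\label{thm:main}
Let $G$ be an undirected $n$-vertex graph with non-negative real weights, let $s\in V(G)$, and let $0<\eps\le1$. In deterministic polynomial time one can compute a subgraph of size $O(\frac n\eps\log\frac2\eps)$ that is both a $(1+\eps)$-\VASPT{} and a $(1+\eps)$-\EASPT{} of $G$ rooted at $s$.
\end{theorem}

The algorithm runs in polynomial time, and $1\le\tau(v)\le N$ because $\delta_0(v)=\infty$ and $\delta_N(v)=d(v)$. By the reductions of Section~\ref{sec:notation}, the theorem follows from Lemmas~\ref{lem:stretch} and~\ref{lem:size} below.

\subsection{Stretch of the structure}

\begin{lemma}\label{lem:stretch}
The output $H$ of Algorithm~\ref{alg:main} satisfies $d_H^{-u}(t)\le(1+\eps)d^{-u}(t)$ for all $u\ne s$ and $t\ne u$.
\end{lemma}
\begin{proof}
Since $T\subseteq H$, we may assume that $t\in T_u\setminus\{u\}$ and $d^{-u}(t)<\infty$. Every arc of the SPT of $R_u$ stands for a walk of the same length in $H-u$. Hence $d_H^{-u}(t)\le d_{R_u}(s,t)$.

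Let $i=h(u)$, and let $P$ be the walk of Lemma~\ref{lem:walk}. We will turn $P$ into a walk of $R_u$ of length at most $(1+\eta)w(P)$. This suffices, because $(1+\eta)^2\le1+\eps$.

Call an index $j$ \emph{far} if $\delta_{i+1}(z_j)>K\,d(z_j)$. If $j$ is not far, then $\tau(z_j)\le i+1$, and so the edge $(y_j,z_j)=e_i(z_j)$ is in $H_0$. Split $1,\dots,r$ into maximal runs of consecutive indices whose vertices $z_j$ lie in the subtree of the same child of $u$.

Consider a run that contains a far index. Let $c$ be the corresponding child, $a$ the first index of the run, and $b$ its last far index. Let $P'$ be the portion of $P$ that starts with the edge $(y_a,z_a)$ and ends with the edge $(y_b,z_b)$, and let $\rho=w(P')$. Since $G$ is undirected, we can traverse $P'$ backwards from $z_b$, which gives
\begin{equation}\label{eq:back}
d(y_a)\le d(z_b)+\rho
\qquad\text{and}\qquad
d(z_a)\le d(z_b)+\rho-w(y_a,z_a).
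\end{equation}

We have $y_a\notin T_c$. For $a=1$ this follows from (a). For $a>1$ it follows from (c), since $z_{a-1}$ lies in the subtree of another child. Therefore $\lca(y_a,z_a)$ is a proper ancestor of $c$, and the entry arc of $(y_a,z_a)$ belongs to $A_{i+1}$. Following this arc and then the cross arcs of (c), we obtain
\[
K\,d(z_b)<\delta_{i+1}(z_b)\le d(y_a)+\rho\le d(z_b)+2\rho .
\]
As $K-1=4/\eta$, this means that $2d(z_b)<\eta\rho$.

Replace $P'$ with the bypass arc from $y_a$ to $c$ whose base edge is $(y_a,z_a)$, followed by $T[c,z_b]$. By \eqref{eq:back}, the replacement has length at most
\[
w(y_a,z_a)+d(z_a)+d(z_b)\le\rho+2d(z_b)\le(1+\eta)\rho .
\]
Do this for every run that contains a far index. The replaced portions do not overlap, and they cover the edges of all far indices. All the remaining edges of $P$ lie in $H_0-u$. We thus obtain the required walk of $R_u$.
\end{proof}

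\subsection{Size of the structure}

\begin{lemma}\label{lem:size}
The output of Algorithm~\ref{alg:main} has at most $5n+\frac{36n}{\eps}\ln\big(1+\frac{12}\eps\big)$ edges.
\end{lemma}
\begin{proof}
The tree $T$ and the edges $e_{\tau(v)-1}(v)$ and $e_{\tau(v)}(v)$ account for at most $3n$ edges. Every other edge of $H_0$ arises from a change of the arc entering some $v$ at an index $i>\tau(v)$. Since $\delta_{\tau(v)}(v)\le K\,d(v)=K\,\delta_N(v)$, Lemma~\ref{lem:stable} bounds the number of these changes by $n+\frac{12n}\eta\ln K$.

All the bypass arcs of $R_u$ enter children of $u$, and an SPT has at most one arc entering each vertex. Every vertex is a child of at most one $u$, so the final loop adds fewer than $n$ edges in total. Substituting the values of $\eta$ and $K$ gives the bound.
\end{proof}

\section{A $(1+\eps)$-\EVASPT{} structure for directed graphs}\label{sec:dir}

In a directed graph we cannot climb the tree, so we keep all the edges $e_i(v)$.

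\begin{theorem}\label{thm:dir}
Let $G$ be a directed $n$-vertex graph with weights in $[1,W]$, let $s\in V(G)$, and let $0<\eps\le1$. In deterministic polynomial time one can compute a subgraph of size $O(\frac n\eps\log(nW))$ that is both a $(1+\eps)$-\VASPT{} and a $(1+\eps)$-\EASPT{} of $G$ rooted at $s$.
\end{theorem}
\begin{proof}
After rescaling, the subdivision of Section~\ref{sec:notation} at most doubles $n$ and $W$. So it suffices to handle vertex failures. Apply Lemma~\ref{lem:stable} to the sequence of Section~\ref{sec:encode}, with $\eta=\eps$ and with $\tau(v)$ equal to the first index at which $v$ is reachable. Let $H$ consist of $T$ and all the edges $e_i(v)$. It contains every walk of Lemma~\ref{lem:walk}, so it is a $(1+\eps)$-\VASPT.

Every arc has length at most $nW$. Hence $\delta_{\tau(v)}(v)\le n^2W$, while $\delta_N(v)\ge1$. The tree and the edges $e_{\tau(v)}(v)$ contribute at most $2n$ edges, and Lemma~\ref{lem:stable} gives $|E(H)|\le3n+\frac{12n}\eps\ln(n^2W)$.
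\end{proof}

\section{Lower bounds}\label{sec:lb}

Both examples follow a known pattern \cite{DTCR08,PP13,BGLP18,BCHR20}: the position of a failure on a path determines the best way into a complete bipartite graph. In the undirected case one can also walk back and forth across the bipartite graph, and this limits the useful weights to a range of ratio $\Theta(1/\eps)$.

\begin{theorem}\label{thm:lb}
For all $n\ge3$ and $0<\eps\le1$, there is an undirected $n$-vertex graph with non-negative weights in which every $(1+\eps)$-\VASPT{} and every $(1+\eps)$-\EASPT{} has size $\Omega(\min\{n^2,\frac n\eps\log\frac2\eps\})$.
\end{theorem}
\begin{proof}
Let
\[
k=\min\Big\{\Big\lfloor\frac{n-1}2\Big\rfloor,\Big\lfloor\frac{\ln(2/\eps)}{2\eps}\Big\rfloor\Big\}
\qquad\text{and}\qquad a_i=(1+2\eps)^i\quad(0\le i\le k).
\]
Then $1\le a_i<2/\eps$. Take a path $s=x_k,x_{k-1},\dots,x_0$ with edges of weight $0$, and a set $Y$ of $n-k-1\ge(n-1)/2$ further vertices. Join every $x_i$ to every $y\in Y$ by an edge of weight $a_i$.

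Fix $1\le i\le k$ and $y\in Y$, and let either the vertex $x_{i-1}$ or the edge $(x_i,x_{i-1})$ fail. The distance from $s$ to $y$ is then $a_i$. Consider a surviving path from $s$ to $y$ that avoids the edge $(x_i,y)$. It first enters $Y$ from some $x_j$ with $j\ge i$. If $j>i$, it weighs at least $(1+2\eps)a_i$. If $j=i$, it enters $Y$ at a vertex other than $y$, and it needs at least two more edges incident to $Y$. It then weighs at least $a_i+2>(1+\eps)a_i$.

Hence all these $k|Y|$ edges $(x_i,y)$ are necessary. If $k=0$, the graph is a star centered at $s$, and all its edges are necessary. In either case the size is at least $\max\{k,1\}(n-1)/2$.
\end{proof}

A simple graph has fewer than $n^2$ edges, so Theorems~\ref{thm:main} and~\ref{thm:lb} match for all $n$ and $\eps$. For directed graphs, the next theorem adds the term $\frac n\eps\log n$ to the lower bound of \cite{BCHR20}.

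\begin{theorem}\label{thm:dirlb}
Let $n$ be sufficiently large, and let $W\ge1$ and $0<\eps\le1$ satisfy $\eps^{-1}\ln(nW)\le n^{1/3}$. There is a directed $n$-vertex graph with weights in $[1,W]$ in which every $(1+\eps)$-\VASPT{} and every $(1+\eps)$-\EASPT{} has size $\Omega(\frac n\eps\log(nW))$.
\end{theorem}
\begin{proof}
By rounding down, we may assume that $W$ is an integer. Let $k=\lfloor\ln(nW)/(4\eps)\rfloor\ge1$, $a_0=k+2$, and $a_{i+1}=\lfloor(1+\eps)a_i\rfloor+1$. Since $a_{i+1}+1/\eps\le(1+\eps)(a_i+1/\eps)$, we have
\[
a_k\le(k+2+1/\eps)(nW)^{1/4}=O(n^{7/12}W).
\]
Take a directed path $s=x_k,x_{k-1},\dots,x_0$ with unit weights. For $1\le i\le k$, join $x_i$ to a new vertex $z_i$ by a separate directed path of total weight $a_i-(k-i)-1\ge1$, using at most $\lceil a_i/W\rceil$ edges with weights in $[1,W]$. So far we have used $O(kn^{7/12})=O(n^{11/12})$ vertices. Let $Y$ consist of the remaining ones, so that $|Y|\ge n/2$. Add a unit-weight edge from every $z_i$ to every $y\in Y$.

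Let $x_{i-1}$ or $(x_i,x_{i-1})$ fail. The surviving paths from $s$ to $y\in Y$ are those through $z_j$ with $j\ge i$, and the one through $z_j$ weighs $a_j$. Since $a_j>(1+\eps)a_i$ for $j>i$, all the $k|Y|$ edges $(z_i,y)$ are necessary.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined, up to a constant factor, how many edges are needed to preserve $(1+\eps)$-approximate distances from a source in a weighted undirected graph when one component fails. A vertex failure costs asymptotically no more than an edge failure. The subgraphs also match the sizes of the oracles of \cite{BGLP16,BCHR20}, which only have to report distances.

We close with three questions. First, can the optimal size be achieved in nearly linear time, as is possible for the oracles of \cite{HKIM24}? Second, the proof of Theorem~\ref{thm:lb} relies on weights; is the factor $\log\frac2\eps$ needed in unweighted undirected graphs? Third, the encoding of Section~\ref{sec:encode} is specific to a single failure. Does linear size remain achievable, for fixed $\eps$, when two or more vertices of a weighted undirected graph fail?

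\end{document}
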